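\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
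\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}

\title{Ricci curvature bounds and splitting for discontinuous Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cheeger--Gromoll splitting theorem for all Geroch--Traschen metrics, that is, for Riemannian metrics with $g,g^{-1}\in L^\infty_\loc\cap W^{1,2}_\loc$. Neither continuity nor a volume growth bound is assumed. The Sobolev regularity and the curvature bound are only needed outside a closed set of Hausdorff codimension greater than two, and this threshold is sharp. For $g\in W^{1,p}_\loc$ with $p\ge2$ and $p>n-1$, the factor is a smooth manifold with a $W^{1,p}_\loc$-metric and the splitting map is of class $W^{2,p}_\loc$. The main step is the equivalence, in the same generality, of distributional Ricci bounds and the non-collapsed $\RCD$-condition. This answers a question of Kunzinger, Ohanyan and Vardabasso and a question of Antonelli and Sz\'ekelyhidi.
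\end{abstract}

\tableofcontents

\section{Introduction}

Many theorems of comparison geometry can be stated for metrics that are too rough for their classical proofs. The coordinate formula for the Ricci tensor defines a distribution as soon as $g$ and $g^{-1}$ are locally bounded and the Christoffel symbols are locally square integrable. This is the class of Geroch and Traschen \cite{GTr}, and its members need not be continuous. It is the natural setting in which to ask what a distributional Ricci bound implies.

Lower Ricci bounds can also be expressed synthetically by the $\RCD$-condition, for which Gigli \cite{Gig} proved the splitting theorem of Cheeger and Gromoll \cite{CG}. Kunzinger, Ohanyan and Vardabasso \cite{KOV} proved the splitting theorem for $C^k$-metrics, $k\ge1$, with distributional $\Ric\ge0$, and obtained a splitting isometry of class $C^{k+1}$. Mondino and Ryborz \cite{MR} showed that the two notions of Ricci bound agree for \emph{continuous} $W^{1,2}_\loc$-metrics under a volume growth assumption, which gives a metric splitting in that class. Picerni \cite{Pic} has since shown that such growth assumptions follow from the weak Bochner inequality. The extension of the equivalence to Geroch--Traschen metrics is posed as a problem in \cite[Sec.~5]{KOV}. Discontinuity causes real difficulties: by examples of Ryborz \cite{Ry}, a Geroch--Traschen metric in dimension $n\ge3$ need not even define an infinitesimally Hilbertian space.

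A parallel line of work treats bounded metrics that are smooth, with $\Ric\ge K$, outside a singular set. The $\RCD$-condition was obtained for singular sets of codimension at least four in \cite{DWWW,HS}. On closed manifolds, Antonelli and Sz\'ekelyhidi \cite{AS} reached Minkowski codimension greater than $3-\frac1{n-1}$, with an improvement depending on the ellipticity of $g$. They ask whether codimension greater than $2$ always suffices.

We treat both situations at once, under the following standing assumption. The distance $d_g$ is recalled in Subsection~\ref{sec:dist}.
\begin{itemize}
\item[(H)] $M$ is a connected smooth manifold of dimension $n\ge2$, $g$ is a measurable Riemannian metric with $g,g^{-1}\in L^\infty_\loc(M)$, and $(M,d_g)$ is complete. The set $S\subset M$ is closed and is either empty or of Hausdorff dimension less than $n-2$. On $M_0:=M\setminus S$ we have $g\in W^{1,2}_\loc$.
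\end{itemize}

\begin{Theorem}[Cheeger--Gromoll splitting for discontinuous metrics]\label{thm:split}
Suppose that the following hold:
\begin{enumerate}
\item $(M,g,S)$ satisfies \textup{(H)}.
\item $\Ric\ge0$ on $M_0$ in the distributional sense.
\item There is a curve $c:\R\to M$ with $d_g(c(s),c(t))=|s-t|$ for all $s,t\in\R$.
\end{enumerate}
Then there are an $\RCD(0,n-1)$-space $M'$ and a measure preserving isometry $\Phi:M'\times\R\to(M,d_g,\Vol)$ with $c=\Phi(y_0,\cdot)$ for some $y_0\in M'$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ne5$, then $M'$ is homeomorphic to a smooth manifold. If $n\ge6$, this manifold can be chosen so that its product with $\R$ is diffeomorphic to $M$.
\item Let $S=\emptyset$ and $g\in W^{1,p}_\loc$, $2\le p\le\infty$. Then the function $b(\Phi(y,t)):=t$ and the translations $\Phi(y,t)\mapsto\Phi(y,t+t_0)$ are of class $W^{2,p}_\loc$ on $M$, and $\Hess b=0$.
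\item In the situation of \textup{(b)}, let $p>n-1$ or let $g$ be locally H\"older continuous. Then $M'$ is a smooth manifold with a continuous metric $h\in W^{1,p}_\loc$ satisfying $\Ric_h\ge0$. The maps $\Phi$ and $\Phi^{-1}$ are locally Lipschitz and of class $W^{2,p}_\loc$, and $\Phi^*g=h+dt^2$. If $g\in C^{k,\alpha}_\loc$ with $k\ge0$, $\alpha\in[0,1]$ and $k+\alpha>0$, then $h\in C^{k,\alpha}_\loc$ and $\Phi$ is a $C^{k+1,\alpha}_\loc$-diffeomorphism.
\end{enumerate}
\end{Theorem}

The splitting theorem of \cite{KOV} is the case $k\ge1$, $\alpha=0$ of (c). Examples show that $\dim S=n-2$ cannot be allowed, that (c) fails for $2\le p<n-1$, and that $\Phi$ need not be a $C^1$-diffeomorphism for $p=n$. The existence of $\Phi$ follows from Gigli's theorem and our second result.

\begin{Theorem}[Distributional and synthetic Ricci bounds]\label{thm:rcd}
Assume \textup{(H)} and let $K\in\R$. Then the following are equivalent:
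\begin{enumerate}
\item $\Ric\ge K$ on $M_0$ in the distributional sense.
\item $(M,d_g,\Vol)$ is an $\RCD(K,n)$-space and $\Vol=\Hm^n$.
\item $(M,d_g,\Vol)$ is an $\RCD(K,\infty)$-space and $\Vol=\Hm^n$.
\end{enumerate}
\end{Theorem}

Here $\Hm^n$ is the Hausdorff measure of $d_g$. The identity $\Vol=\Hm^n$ is automatic if $g$ is continuous on $M_0$. For $S=\emptyset$ the theorem solves the problem from \cite{KOV}. For $g$ smooth on $M_0$ it answers the question from \cite{AS}, also for non-compact $M$ and with Hausdorff in place of Minkowski dimension.

As in Honda's work on almost smooth spaces \cite{Hon}, the essential point is a Lipschitz bound for solutions of an elliptic equation. Smoothing $g$ preserves the Ricci bound only up to an error that is small in $L^1$. Bochner's formula multiplies this error by $|\nabla u|^2$, the very quantity to be bounded. We therefore replace the Laplacian by a quasilinear operator whose flux is \emph{bounded} and equals $\nabla u$ wherever $|\nabla u|\le1$. For this operator an $L^1$-error is harmless, and so is a cutoff near $S$. The resulting estimate forces $|\nabla u|\le1$ in the limit, so the limit solves the linear equation.

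Section~\ref{sec:prelim} contains background on the distance, on regularization and on $\RCD$-spaces. Section~\ref{sec:rcd} proves Theorem~\ref{thm:rcd}, with the Lipschitz estimate in Subsection~\ref{sec:lip}. Section~\ref{sec:rigid} proves Theorem~\ref{thm:split} and gives the examples. Section~\ref{sec:out} lists what remains open.

\subsection{Notation and conventions}

We write $\A=L^\infty_\loc\cap W^{1,2}_\loc$ for functions and tensor fields, and $\A_c$ for the compactly supported elements. A sequence converges \emph{boundedly} if it converges in $W^{1,2}_\loc$ and is bounded in $L^\infty_\loc$. In $\A_c$ we also require a common compact support. Products respect bounded convergence, and mollifications converge boundedly. Norms, scalar products $\la\cdot,\cdot\ra$ and integrals refer to $g$ and its volume measure $\Vol$ unless stated otherwise. Assumption (H) is in force from now on.

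\section{Preliminary material}\label{sec:prelim}

\subsection{Distance and Sobolev spaces}\label{sec:dist}

Following \cite{DP,Nor}, we set
\[
d_g(x,y):=\sup\{u(x)-u(y):u\in C^{0,1}_\loc(M),\ |du|\le1\text{ a.e.}\}.
\]
This distance is locally bi-Lipschitz equivalent to the coordinate distance, and each $d_g(x,\cdot)$ has gradient of norm at most $1$ a.e. Completeness implies that closed balls are compact \cite{St}.

\begin{Remark}
Let $g$ be continuous on $M_0$ and let $d_0$ be the length distance of $M_0$. Since $\Hm^{n-1}(S)=0$, each $d_0(x,\cdot)$ extends to a locally Lipschitz function on $M$, and this function competes in the supremum above. Hence $d_0=d_g$ on $M_0$, and $(M,d_g)$ is the completion of $(M_0,d_0)$ considered in \cite{AS}.
\end{Remark}

Let $W^{1,2}(M)$ consist of all $u\in W^{1,2}_\loc(M)\cap L^2(M)$ with $\E(u):=\int|du|^2<\infty$, and put $\E=\infty$ elsewhere in $L^2(M)$. The generator of $\E$ is $\Delta$. Its resolvent $J_\tau:=(1-\tau\Delta)^{-1}$ preserves positivity and is a contraction on every $L^r(M)$.

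\begin{Lemma}[Cutoff functions]\label{lem:cut}
There are $q>2$ and Lipschitz functions $\eta_j:M\to[0,1]$ with compact support in $M_0$ such that $\eta_j=1$ on any given compact subset of $M_0$ for large $j$, and
\[
|d\eta_j|\le j^{-1}+E_j,\qquad \|E_j\|_{L^2}+\|E_j\|_{L^q}\to0.
\]
Every $u\in W^{1,2}_\loc(M_0)$ with $u,|du|\in L^2$ belongs to $W^{1,2}(M)$, and $C^\infty_c(M_0)$ is dense in $W^{1,2}(M)$.
\end{Lemma}

\begin{proof}
Fix $o\in M$ and put $\chi_j=\min\{1,(2-d_g(o,\cdot)/j)^+\}$. If $S=\emptyset$, take $\eta_j=\chi_j$ and $q=3$. Otherwise choose $q\in(2,n)$ with $\Hm^{n-q}(S)=0$. Cover $S\cap\overline B_{2j}(o)$ by finitely many balls $B_{r_i}(x_i)$ centred in this set, with $r_i<1/j$, and put
\[
\psi_j=\min_i\min\{1,(d_g(x_i,\cdot)/r_i-1)^+\}.
\]
The integrals of $|d\psi_j|^2$ and $|d\psi_j|^q$ are at most $C_j\sum_ir_i^{n-q}$, which we can make smaller than $1/j$. Take $\eta_j=\chi_j\psi_j$ and $E_j=|d\psi_j|$.

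For $u\in L^2\cap L^\infty$ we have
\begin{equation}\label{eq:cut}
\|u\,d\eta_j\|_{L^2}\le j^{-1}\|u\|_{L^2}+\|u\|_{L^\infty}\|E_j\|_{L^2}\to0.
\end{equation}
The last assertions follow by truncation, multiplication by $\eta_j$ and mollification.
\end{proof}

For a Lipschitz function $u$, let $\lip u$ be its pointwise Lipschitz constant and let $\lip_au(x):=\lim_{r\to0}\mathrm{Lip}(u|_{B_r(x)})$. The Cheeger energy $\Ch$ is the $L^2$-relaxation of $\int(\lip_au)^2$; we omit the usual factor $\frac12$. It equals $\int|Du|^2$, where $|Du|$ is the minimal weak upper gradient \cite{AGS13}.

\begin{Lemma}[Compatibility of Sobolev spaces]\label{lem:sob}
Let $u$ be locally Lipschitz. Then $|du|\le\lip_au$ a.e. If $|du|\le\theta$ a.e.\ with $\theta$ continuous, then $\lip_au\le\theta$. Furthermore $\E\le\Ch$, and each of the conditions $\Ch=\E$ and $\Vol=\Hm^n$ is equivalent to
\begin{equation}\label{eq:md}
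d_g(x,x+v)=|v|_{g(x)}+o(|v|)\quad\text{in charts, for a.e.\ }x.
\end{equation}
In that case $|Du|=|du|$ a.e.\ for all $u\in W^{1,2}(M)$.
\end{Lemma}

\begin{proof}
If $u$ is $L$-Lipschitz on a ball, then on that ball it is a countable infimum of functions $u(y)+Ld_g(y,\cdot)$, so $|du|\le L$ a.e.\ there. This proves the first claim. By relaxation, $\E\le\Ch$ and $|du|\le|Du|$.

Next let $|du|\le L$ a.e.\ on $B_{5r}(x)$, and let $y,z\in B_r(x)$. The function
\[
\psi=\min\{(u-u(y))^+,\,L(4r-d_g(y,\cdot))^+\}
\]
satisfies $|d\psi|\le L$ a.e.\ on $M$ and $\psi(y)=0$. So $\psi(z)\le Ld_g(y,z)\le2Lr$. The second entry of the minimum exceeds $2Lr$ at $z$, hence $u(z)-u(y)\le Ld_g(y,z)$. This proves the second claim.

By Kirchheim's theorems \cite{Kir}, for a.e.\ $x$ there is a norm with $d_g(x,x+v)=\|v\|_x+o(|v|)$, and the density of $\Hm^n$ is the volume of the Euclidean unit ball divided by that of $\{\|\cdot\|_x\le1\}$. The space is locally bi-Lipschitz to $\R^n$, so Cheeger's theorem \cite{Che} gives $|Du|=\lip u=\|du\|_x^*$ a.e.\ for Lipschitz $u$. Applying $|du|\le|Du|$ to countably many locally linear functions, we get $\|\cdot\|_x\le|\cdot|_{g(x)}$ a.e. Thus $\Vol=\Hm^n$ holds exactly when the two norms agree a.e. The same is true of the equality $\Ch=\E$ on $C_c^\infty(M)$, which extends to all functions by density and lower semicontinuity. Finally, $\Ch=\E$ and $|du|\le|Du|$ give $|du|=|Du|$.
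\end{proof}

\subsection{Distributional curvature and regularization}

In a chart of $M_0$ the Christoffel symbols are in $L^2_\loc$. Hence
\[
R_{ij}=\partial_k\Gamma^k_{ij}-\partial_j\Gamma^k_{ik}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{jl}\Gamma^l_{ik}
\]
is a sum of $L^1_\loc$-functions and first derivatives of $L^2_\loc$-functions. It therefore acts on $\A_c$, continuously with respect to bounded convergence. We write $R_{ij}[T^{ij}]$ for this action.

The bound $\Ric\ge K$ means that $\Ric(X,X)\ge Kg(X,X)$ as distributions for all smooth $X$. Equivalently, $(R_{ij}-Kg_{ij})$ is a positive semidefinite matrix of measures in every chart. By mollification, this is equivalent to
\begin{equation}\label{eq:pos}
(R_{ij}-Kg_{ij})[T^{ij}]\ge0\quad\text{for all positive semidefinite }T\in\A_c.
\end{equation}

The next lemma is the analogue for discontinuous metrics of a regularization result in \cite[Sec.~2]{MR}. It rests on the commutator argument of Friedrichs and DiPerna--Lions \cite{DL}.

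\begin{Lemma}[Regularization]\label{lem:reg}
Let $\Ric\ge K$ on $M_0$. There are smooth metrics $g_\eps$, defined on any given $\Omega\Subset M_0$ for small $\eps$, such that $g_\eps\to g$ and $g_\eps^{-1}\to g^{-1}$ boundedly and
\[
\Ric_{g_\eps}\ge(K-\kappa_\eps)g_\eps,
\]
where $\kappa_\eps\ge0$ is continuous and $\kappa_\eps\to0$ in $L^1_\loc(M_0)$.
\end{Lemma}

\begin{proof}
All norms in this proof are local. First work in one chart, and let the subscript $\eps$ denote convolution with a standard mollifier $\rho_\eps\ge0$. With $G=\partial g\in L^2$ we have
\begin{equation}\label{eq:moll}
\|g_\eps-g\|_{L^2}=O(\eps),\qquad\|\partial G_\eps\|_{L^2}=o(\eps^{-1}).
\end{equation}
Schematically $\Ric_g=\partial(P(g)G)+Q(g)(G,G)$, with $P,Q$ smooth functions of $g$. Both $Q(g_\eps)(G_\eps,G_\eps)$ and $(Q(g)(G,G))_\eps$ tend to $Q(g)(G,G)$ in $L^1$. Put $a=P(g)\in\A$. Then
\[
\partial(P(g_\eps)G_\eps)-\partial(aG)_\eps=\partial(P(g_\eps))G_\eps+(P(g_\eps)-a)\partial G_\eps+\int(a(\cdot)-a(y))G(y)\,\partial\rho_\eps(\cdot-y)\,dy.
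\]
In $L^1$, the first term tends to $(\partial a)G$, and the second tends to $0$ by \eqref{eq:moll}. The third has $L^1$-norm at most $C\|\partial a\|_{L^2}\|G\|_{L^2}$. It tends to $-(\partial a)G$ if $G$ is smooth, hence for every $G\in L^2$. So $\Ric_{g_\eps}-(\Ric_g)_\eps\to0$ in $L^1$, while $(\Ric_g)_\eps\ge Kg_\eps$.

Globally, put $g_\eps=\sum_\alpha\zeta_\alpha g^\alpha_\eps$, where $(\zeta_\alpha)$ is a locally finite partition of unity and $g_\eps^\alpha$ is the mollification in the $\alpha$-th chart. It suffices to show that $\Ric_{g_\eps}-\sum_\alpha\zeta_\alpha\Ric_{g^\alpha_\eps}\to0$ in $L^1$. The terms quadratic in first derivatives have the same $L^1$-limit in both expressions. The remaining terms are
\[
\sum_\alpha\zeta_\alpha\big(P(g_\eps)-P(g^\alpha_\eps)\big)\partial^2g^\alpha_\eps+P(g_\eps)\sum_\alpha\big(2\partial\zeta_\alpha\,\partial g_\eps^\alpha+\partial^2\zeta_\alpha\,g^\alpha_\eps\big).
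\]
The first sum tends to $0$ by \eqref{eq:moll}, and the second because $\sum_\alpha\zeta_\alpha=1$.
\end{proof}

\subsection{Synthetic curvature bounds}

We use the following two theorems. The first is due to \cite{AGS15,EKS,AMS}; see \cite{CM,Li} for the equivalence of $\RCD^*$ and $\RCD$.

\begin{Theorem}[Eulerian characterization]\label{thm:euler}
Let $N\in(1,\infty]$. A complete separable metric measure space $(X,d,\mathfrak m)$ with full support is an $\RCD(K,N)$-space if and only if:
\begin{enumerate}
\item $\int e^{-Cd(o,\cdot)^2}d\mathfrak m<\infty$ for some $C>0$ and $o\in X$.
\item $\Ch$ is a quadratic form, and Sobolev functions with $|Du|\le1$ have $1$-Lipschitz representatives.
\item Whenever $u\in D(\Delta)$, $\Delta u\in W^{1,2}$, $0\le\phi\in D(\Delta)\cap L^\infty$ and $\Delta\phi\in L^\infty$,
\begin{equation}\label{eq:BE}
\frac12\int|\nabla u|^2\Delta\phi\,d\mathfrak m\ge\int\phi\Big(\frac{(\Delta u)^2}{N}+\la\nabla u,\nabla\Delta u\ra+K|\nabla u|^2\Big)d\mathfrak m.
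\end{equation}
\end{enumerate}
In that case the heat flow satisfies $|\nabla P_tu|^2\le e^{-2Kt}P_t|\nabla u|^2$.
\end{Theorem}

\begin{Theorem}[Gigli \cite{Gig}]\label{thm:gigli}
An $\RCD(0,N)$-space, $2\le N<\infty$, that contains a line is isomorphic to the product of an $\RCD(0,N-1)$-space with $\R$, in such a way that the line is an $\R$-fibre.
\end{Theorem}

\section{Synthetic and distributional curvature bounds}\label{sec:rcd}

\subsection{The Bochner--Weitzenb\"ock identity for Geroch--Traschen metrics}

For vector fields $X\in\A$ and $Y\in\A_c$ on $M_0$, put $\mathcal R(X,Y):=R_{ij}[X^iY^j\sqrt{\det g}]$, using a partition of unity. Then
\begin{equation}\label{eq:ric}
\mathcal R(X,Y)=\int\big(\Div X\,\Div Y-\tr(\nabla X\circ\nabla Y)\big).
\end{equation}
Indeed, for smooth data this is the integrated Ricci identity, and both sides are continuous under bounded convergence of $g,g^{-1},X,Y$. Related identities for continuous metrics appear in \cite{KOV,MR}.

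\begin{Lemma}[Bochner formula]\label{lem:boch}
Let $u$ be locally Lipschitz on an open subset of $M_0$, with $\Delta u\in L^2_\loc$. Then $u\in W^{2,2}_\loc$, and for all $\phi\in\A_c$,
\begin{equation}\label{eq:boch}
\mathcal R(\nabla u,\phi\nabla u)+\int\phi|\Hess u|^2=\int\Big(\Delta u\,\Div(\phi\nabla u)-\frac12\la\nabla|\nabla u|^2,\nabla\phi\ra\Big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $a^{ij}=\sqrt{\det g}\,g^{ij}$, and let $D_z$ denote the difference quotient with increment $z$. Then
\[
\partial_i\big(a^{ij}(\cdot+z)\partial_jD_zu\big)=D_z(\sqrt{\det g}\,\Delta u)-\partial_i\big((D_za^{ij})\partial_ju\big).
\]
The right side is bounded in $W^{-1,2}_\loc$, because $a^{ij}\in W^{1,2}_\loc$ and $\partial u\in L^\infty_\loc$. Caccioppoli's inequality gives $u\in W^{2,2}_\loc$. So $\nabla u\in\A$, and \eqref{eq:boch} is \eqref{eq:ric} with $X=\nabla u$ and $Y=\phi\nabla u$.
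\end{proof}

\subsection{A Lipschitz estimate via equations with bounded flux}\label{sec:lip}

The following is the key step. Applying an identity like \eqref{eq:ric} to nonlinear functions of a gradient is a familiar device for quasilinear equations, see e.g.\ \cite{CiM}. Here we choose the nonlinearity to suit the available control on the curvature.

\begin{Proposition}\label{prop:lip}
Let $\Ric\ge K$ on $M_0$, let $\tau>0$ with $4\tau|K|\le1$, and let $f\in C_c^\infty(M_0)$. Then $|dJ_\tau f|\in L^\infty(M)$.
\end{Proposition}

\begin{proof}
Let $g_\eps$ be as in Lemma~\ref{lem:reg}. By linearity we may assume $|df|_{g_\eps}\le\frac14$ for all small $\eps$. We show that then $|dJ_\tau f|\le1$.

\medskip\noindent\emph{Step 1: The approximating problems.}
Take $q$ and $\eta_j$ from Lemma~\ref{lem:cut}, and put $\delta=1-2/q\in(0,1)$. Fix a smooth function $v$ on $[0,\infty)$ with
\[
v(0)=0,\qquad 0<v'\le1,\qquad v'=1\text{ on }[0,1],\qquad v'(s)=s^{-1-\delta}\text{ for }s\ge2.
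\]
Note that $v$ is bounded. For $\sigma\in(0,1)$ put
\[
w=(v-1)^+,\qquad v_\sigma(s)=(1-\sigma)v(s)+\sigma s,\qquad F_\sigma(s)=\int_0^sv_\sigma.
\]
Then $\min(s,1)\le v_\sigma(s)\le s$ and $2F_\sigma(s)\ge\max\{\min(s,s^2),\sigma s^2\}$.

Choose open sets $\Omega_j\Subset M_0$ containing $\supp\eta_j\cup\supp f$. By Lemma~\ref{lem:reg} and dominated convergence on each fixed $\Omega_j$, we can choose $\eps_j\to0$ so that $g_j:=g_{\eps_j}$ and $\kappa_j:=\kappa_{\eps_j}$ satisfy
\begin{equation}\label{eq:choice}
\int_{\Omega_j}\kappa_j\to0,\qquad|d\eta_j|\le j^{-1}+E_j',\qquad\|E'_j\|_{L^q(\Omega_j)}\to0.
\end{equation}
In \eqref{eq:choice} and in the rest of Steps 1--3, all geometric quantities refer to $g_j$ and all integrals are over $\Omega_j$. Constants $C$ do not depend on $j$ or $\sigma$.

Let $u$ minimize $\int F_\sigma(|du|)+\frac1{2\tau}(u-f)^2$ in $W^{1,2}(\Omega_j)$. Truncation shows $|u|\le\|f\|_{L^\infty}$. The integrand is smooth, with second derivatives in $du$ between $\sigma$ and $1$, so $u$ is smooth in $\Omega_j$ \cite[Ch.~4]{LU}. Write $s=|du|$, and $e=\nabla u/s$ where $s>0$. Put $V=v_\sigma(s)e$ and $W=w(s)e$, with value $0$ where $s=0$. The Euler--Lagrange equation and comparison with the zero function give
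\begin{equation}\label{eq:EL}
\tau\Div V=u-f,\qquad\int\big(u^2+\min(s,s^2)+\sigma s^2\big)\le C.
\end{equation}

\medskip\noindent\emph{Step 2: The basic inequality.}
Write $\eta=\eta_j$, and apply \eqref{eq:ric} for $g_j$ to $V$ and the Lipschitz field $Y=\eta^2W$. Both $Y$ and $\nabla Y$ vanish a.e.\ on $\{s\le1\}$. By \eqref{eq:EL},
\begin{equation}\label{eq:t1}
\int\Div V\,\Div Y=-\frac1\tau\int\la\nabla u-\nabla f,Y\ra\le-\frac3{4\tau}\int\eta^2sw.
\end{equation}
Since $w$ is bounded and $v_\sigma\le\min(s,C+\sigma s)$,
\begin{equation}\label{eq:t2}
\Ric(V,Y)=\eta^2v_\sigma w\,\Ric(e,e)\ge-\frac1{4\tau}\eta^2sw-C\kappa_j(1+\sigma s).
\end{equation}

On $\{s>1\}$ let $H$ be the symmetric endomorphism $\nabla\nabla u$. Then $\nabla V=AH$ and $\nabla W=BH$, where in an orthonormal basis beginning with $e$,
\[
A=\mathrm{diag}(v_\sigma',v_\sigma/s,\dots,v_\sigma/s),\qquad B=\mathrm{diag}(w',w/s,\dots,w/s).
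\]
All diagonal entries $a_i,b_i$ are positive. Hence
\[
\tr(AHBH)=\sum_{i,l}a_ib_lH_{il}^2\ge w'\la AHe,He\ra.
\]
Completing the square with respect to the scalar product $\la A\cdot,\cdot\ra$, we obtain
\begin{equation}\label{eq:t3}
\begin{split}
\tr(\nabla V\circ\nabla Y)&\ge\eta^2w'\la AHe,He\ra+2\eta w\la AHe,\nabla\eta\ra\\
&\ge-\frac{w^2}{w'}\la A\nabla\eta,\nabla\eta\ra\ge-C(s^\delta+\sigma s^{1+\delta})|d\eta|^2.
\end{split}
\end{equation}
The last step uses $w^2/w'\le Cs^{1+\delta}$ and $a_i\le C/s+\sigma$. Inserting \eqref{eq:t1}--\eqref{eq:t3} into \eqref{eq:ric} yields
\begin{equation}\label{eq:key}
\frac1{2\tau}\int\eta_j^2\,sw\le C\int_{\{s>1\}}(s^\delta+\sigma s^{1+\delta})|d\eta_j|^2+C\int\kappa_j(1+\sigma s).
\end{equation}

\medskip\noindent\emph{Step 3: The errors are small.}
By \eqref{eq:EL} we have $\int_{\{s>1\}}s\le C$. Since $\delta+2/q=1$, H\"older's inequality gives
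\[
\int_{\{s>1\}}s^\delta|d\eta_j|^2\le Cj^{-2}+C\|E_j'\|_{L^q}^2.
\]
For fixed $j$, the functions $|d\eta_j|$ and $\kappa_j$ are bounded and $\Omega_j$ has finite volume. As $\sigma\int s^2\le C$, the two terms in \eqref{eq:key} that contain $\sigma$ are at most $C_j\sigma^{(1-\delta)/2}$. Choose $\sigma=\sigma_j$ so that this is less than $1/j$, and denote the corresponding objects by $u_j,s_j,V_j$. By \eqref{eq:choice},
\[
\int\eta_j^2s_jw(s_j)\to0.
\]
Now $(s-1)^+\le\beta+sw(s)/w(1+\beta)$ for every $\beta>0$. Therefore $(s_j-1)^+\to0$ in $L^1_\loc(M_0)$.

\medskip\noindent\emph{Step 4: The limit solves the linear equation.}
Put $\alpha_j=du_j/\max(1,s_j)$. In $g_j$-norms,
\[
|\alpha_j|\le1,\qquad|\alpha_j|^2\le\min(s_j,s_j^2),\qquad|du_j-\alpha_j|\le(s_j-1)^+,\qquad|V_j-\alpha_j^\sharp|\le(s_j-1)^+.
\]
Along a subsequence, $u_j\to u_\infty$ and $\alpha_j\to du_\infty$ weakly$^*$ in $L^\infty_\loc(M_0)$. Recall that $g_j^{\pm1}\to g^{\pm1}$ boundedly. Lower semicontinuity and \eqref{eq:EL} give $|du_\infty|_g\le1$ and $u_\infty,|du_\infty|\in L^2(M)$. Passing to the limit in the weak form of \eqref{eq:EL} gives $u_\infty-\tau\Delta u_\infty=f$ on $M_0$. By Lemma~\ref{lem:cut}, $u_\infty\in W^{1,2}(M)$ and the equation holds on $M$. Thus $u_\infty=J_\tau f$.
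\end{proof}

\subsection{From distributional to synthetic bounds}

In this subsection $\Ric\ge K$ on $M_0$ and $4\tau|K|\le1$. For $f\in C_c^\infty(M_0)$ we write $u=J_\tau f$, $s=|du|$ and $H=\Hess u$. By Proposition~\ref{prop:lip}, $u$ is Lipschitz and $s\in L^2\cap L^\infty$. Also $\Delta u=(u-f)/\tau\in W^{1,2}(M)$.

\begin{Lemma}\label{lem:glob}
We have $H\in L^2(M)$ and $s,s^2\in W^{1,2}(M)$. For all $0\le\phi\in W^{1,2}(M)\cap L^\infty$,
\begin{equation}\label{eq:glob}
-\int s\la\nabla s,\nabla\phi\ra\ge\int\phi\big(|H|^2+Ks^2+\la\nabla u,\nabla\Delta u\ra\big).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:boch} we have $s\in W^{1,2}_\loc(M_0)$, with $\nabla s=He$ on $\{s>0\}$, where $e=\nabla u/s$. For $0\le\phi\in\A_c(M_0)$, inequality \eqref{eq:glob} follows from \eqref{eq:boch} and \eqref{eq:pos}. Taking $\phi=\eta_j^2$ gives
\[
\int\eta_j^2|H|^2\le\int\big(|K|s^2+s|\nabla\Delta u|\big)+2\|\eta_jH\|_{L^2}\|s\,d\eta_j\|_{L^2}.
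\]
So $H\in L^2$ by \eqref{eq:cut}, and $s,s^2\in W^{1,2}(M)$ by Lemma~\ref{lem:cut}. For general $\phi$, test with $\eta_j\phi$ and use \eqref{eq:cut} again.
\end{proof}

The volume growth bound could be deduced from \cite{Pic}. We give a direct proof, by an integral form of the Cheng--Yau gradient estimate \cite{CY}.

\begin{Proposition}[Volume growth]\label{prop:vol}
There is $L>0$ with $\int e^{-2Ld_g(o,\cdot)}<\infty$.
\end{Proposition}

\begin{proof}
Take $f\ge0$, $f\not\equiv0$, and put $\lambda=1/\tau$. Then $u>0$ by the weak Harnack inequality \cite[Thm.~8.18]{GT}. Choose $L$ with $L^2\ge\max(2\lambda,8n|K|)$ and $s\le Lu$ a.e.\ on $\supp f$. Put $z=(s-Lu)^+$. Almost everywhere on $\{z>0\}$ we have $\Delta u=\lambda u$ and $\nabla\Delta u=\lambda\nabla u$.

Test \eqref{eq:glob} with $\phi=z/(s+\eps)$ and let $\eps\to0$. Since $z\le s$, dominated convergence gives
\[
-\int\la\nabla s,\nabla z\ra\ge\int_{\{z>0\}}\Big(\frac zs\big(|H|^2-|He|^2\big)+(K+\lambda)sz\Big).
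\]
The left side equals $-\int|\nabla z|^2+L\lambda\int uz$. On $\{z>0\}$ we have $H(e,e)=Ls+\la\nabla z,e\ra$ and $\Delta u\le\lambda s/L\le Ls/2$. Hence
\[
|H|^2-|He|^2\ge\frac1n\big(H(e,e)-\Delta u\big)^2\ge\frac1n\Big(\frac{L^2s^2}8-|\nabla z|^2\Big).
\]
Altogether,
\[
0\ge\int_{\{z>0\}}\Big(\lambda z^2+\Big(K+\frac{L^2}{8n}\Big)sz+\Big(1-\frac z{ns}\Big)|\nabla z|^2\Big),
\]
so $z=0$. Thus $|d\log u|\le L$, and $u\ge u(o)e^{-Ld_g(o,\cdot)}$. Since $u\in L^2(M)$, the claim follows.
\end{proof}

\begin{Proposition}\label{prop:ch}
We have $\Ch=\E$.
\end{Proposition}

\begin{proof}
Observe that $\tau\la\nabla u,\nabla\Delta u\ra=s^2-\la\nabla u,\nabla f\ra\ge\frac12(s^2-|df|^2)$. So \eqref{eq:glob} gives, in the weak sense,
\[
(1+2\tau K)s^2-\tau\Delta s^2\le|df|^2.
\]
Let $\theta\in W^{1,2}(M)$ solve the corresponding equation. It is continuous by the De Giorgi--Nash theorem, and $\int\theta\le\E(f)/(1+2\tau K)$. Testing the difference with $(s^2-\theta)^+$ shows $s^2\le\theta$. By Lemma~\ref{lem:sob}, $(\lip_au)^2\le\theta$, and therefore
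\[
\Ch(J_\tau f)\le\E(f)/(1+2\tau K).
\]
Letting $\tau\to0$ gives $\Ch\le\E$ on $C_c^\infty(M_0)$. This extends to $W^{1,2}(M)$ by density and lower semicontinuity. The opposite inequality is in Lemma~\ref{lem:sob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rcd}, \textup{(i)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(iii)}]
By Proposition~\ref{prop:ch} and Lemma~\ref{lem:sob}, $\Vol=\Hm^n$, the Cheeger energy is quadratic, and $|Du|=|du|$. The Sobolev-to-Lipschitz property then holds by the definition of $d_g$. Proposition~\ref{prop:vol} gives the growth condition in Theorem~\ref{thm:euler}.

Since $|H|^2\ge(\Delta u)^2/n$, Lemma~\ref{lem:glob} gives \eqref{eq:BE} with $N=n$ for $u=J_\tau f$, $f\in C_c^\infty(M_0)$. For general $u$, approximate $u-\tau\Delta u$ in $W^{1,2}(M)$ by $f_i\in C_c^\infty(M_0)$. Then $J_\tau f_i\to u$ and $\Delta J_\tau f_i\to\Delta u$ in $W^{1,2}(M)$, so \eqref{eq:BE} passes to the limit. This proves (ii), and (iii) follows at once.
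\end{proof}

\subsection{From synthetic to distributional bounds}

For continuous metrics this direction is due to \cite{MR}. We test with quadratic polynomials, in the spirit of Bakry's self-improvement argument.

\begin{proof}[Proof of Theorem~\ref{thm:rcd}, \textup{(iii)}$\Rightarrow$\textup{(i)}]
By Lemma~\ref{lem:sob} we have $\Ch=\E$, so the two Laplacians agree. Let $u,\phi\in C_c^\infty(M_0)$ with $\phi\ge0$. Then $u\in D(\Delta)$ and $|\nabla u|^2\in\A_c$. Apply \eqref{eq:BE} with $N=\infty$ to $u_t=P_tu$ and $\phi_\tau=J_\tau\phi$, and integrate by parts:
\[
\int\Big(\frac12|\nabla u_t|^2\Delta\phi_\tau+\phi_\tau(\Delta u_t)^2+\Delta u_t\la\nabla u_t,\nabla\phi_\tau\ra\Big)\ge K\int\phi_\tau|\nabla u_t|^2.
\]
As $t\to0$, we have $u_t\to u$ in $W^{1,2}$ and $\Delta u_t\to\Delta u$ in $L^2$, while $|\nabla u_t|$ stays bounded. Pass to the limit, integrate the first term by parts, and let $\tau\to0$. By \eqref{eq:boch} we obtain
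\begin{equation}\label{eq:conv}
\mathcal R(\nabla u,\phi\nabla u)-K\int\phi|\nabla u|^2+\int\phi|\Hess u|^2\ge0.
\end{equation}

In a chart define the distributions $\mu^{ab}[\phi]:=(R_{ij}-Kg_{ij})[\phi\,g^{ia}g^{jb}\sqrt{\det g}]$. Then \eqref{eq:conv} says that
\[
\partial_au\,\partial_bu\,\mu^{ab}+|\Hess u|^2\,\Vol\ge0
\]
for all smooth $u$. Taking $u$ linear shows that $\mu$ is a matrix of Radon measures whose singular part is positive semidefinite.

Let $m^{ab}$ be the density of $\mu^{ab}$ with respect to $\Vol$. At a.e.\ $x$ we have $m^{ab}\partial_au\,\partial_bu+|\Hess u|^2\ge0$ for all quadratic polynomials $u$ with rational coefficients, hence for all quadratic polynomials. Among these we can prescribe $du(x)$ arbitrarily and arrange $\Hess u(x)=0$. So $m\ge0$, and hence $\mu\ge0$.

By mollification, $(R_{ij}-Kg_{ij})[g^{ia}g^{jb}T_{ab}\sqrt{\det g}]\ge0$ for all positive semidefinite $T\in\A_c$. This is \eqref{eq:pos}.
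\end{proof}

\section{Rigidity for discontinuous Riemannian metrics}\label{sec:rigid}

Assume the hypotheses of Theorem~\ref{thm:split}. Theorems~\ref{thm:rcd} and~\ref{thm:gigli} provide $(M',d',\mathfrak m')$ and $\Phi$. Moreover, \eqref{eq:md} holds. It remains to prove (a)--(c).

\subsection{The topology of the factor}

We prove (a). For $n\ge6$ we use general position based on Hausdorff dimension, an idea that goes back to Siebenmann and Sullivan \cite{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(a)}]
The projection $\pi:M\to M'$ is a $1$-Lipschitz retraction, so $M'$ is a Euclidean neighbourhood retract. By the K\"unneth formula it is a homology $(n-1)$-manifold. For $n\le3$ it is therefore a manifold \cite{Wi}. Manifolds of dimension at most three are smoothable.

Let $n=4$. Locally $\mathfrak m'(B_r)$ is comparable to $r^3$, so $\mathfrak m'$ is a constant multiple of $\Hm^3$ by \cite{BGHZ}. By a theorem of Bru\`e, Pigati and Semola \cite{BPS}, such an $\RCD(0,3)$-space is a topological manifold if each tangent cone is a cone $C(Y)$ with $Y$ homeomorphic to $S^2$. Here $Y$ is a compact Alexandrov surface \cite{Ket,LS}. The product $C(Y)\times\R$ is a tangent cone of $M$, hence bi-Lipschitz to $\R^4$. Computing its local homology at the vertex shows that $Y$ has the homology of $S^2$. So $Y$ is homeomorphic to $S^2$.

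Let $n\ge6$. Since $M'\times\R$ is a manifold, $M'$ has a resolution by Quinn's theorem \cite{Qu}. By Edwards' theorem \cite{Dav}, $M'$ is then a manifold provided that any two maps $f_1,f_2:D^2\to M'$ can be approximated by maps with disjoint images.

Approximate $\Phi(f_i,0)$ by smooth maps $F_i:D^2\to M$. The set $Z=\pi^{-1}(\pi F_1(D^2))$ is a locally Lipschitz image of $D^2\times\R$, so it has Hausdorff dimension at most $3$. Embed $F_2$ in a smooth family $F_2^a$, with $a$ in a ball of $\R^m$, such that $(z,a)\mapsto F_2^a(z)$ is a submersion. The preimage of $Z$ has dimension at most $(m+2-n)+3<m$. So $F_2^a$ misses $Z$ for almost every $a$, and $\pi F_1$ and $\pi F_2^a$ are the required approximations.

Finally, by the product structure theorem \cite[Essay I]{KS}, every smooth structure on $M'\times\R$ with $\dim M'\ge5$ is diffeomorphic to the product of a smooth structure on $M'$ with $\R$.
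\end{proof}

\subsection{Regularity of the splitting map}

Now let $S=\emptyset$ and $g\in W^{1,p}_\loc$, $2\le p\le\infty$. The next lemma is a Sobolev version of the regularity of isometries \cite{CH,Tay}.

\begin{Lemma}\label{lem:iso}
Let $g_1,g_2$ be metrics on smooth manifolds with $g_i^{\pm1}\in L^\infty_\loc\cap W^{1,p}_\loc$. Let $\Psi$ be a locally bi-Lipschitz homeomorphism with $\Psi^*g_2=g_1$ a.e. Then $\Psi\in W^{2,p}_\loc$, and
\begin{equation}\label{eq:chr}
\partial_i\partial_j\Psi^a={}^{g_1}\Gamma^k_{ij}\,\partial_k\Psi^a-({}^{g_2}\Gamma^a_{bc}\circ\Psi)\,\partial_i\Psi^b\partial_j\Psi^c.
\end{equation}
\end{Lemma}

\begin{proof}
The map $\Psi$ preserves volume and Dirichlet energy. For a coordinate function $y^a$ of the target we therefore have $\Delta_{g_1}\Psi^a=(\Delta_{g_2}y^a)\circ\Psi\in L^2_\loc$. Lemma~\ref{lem:boch}, whose proof is local, gives $\Psi\in W^{2,2}_\loc$. We may now differentiate $(g_1)_{ij}=((g_2)_{ab}\circ\Psi)\,\partial_i\Psi^a\partial_j\Psi^b$. Christoffel's computation gives \eqref{eq:chr}, and its right side is in $L^p_\loc$.
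\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(b)}]
The function $b$ is $1$-Lipschitz, so $|db|\le1$. At a.e.\ $x=\Phi(y,t)$, the curve $\gamma=\Phi(y,\cdot)$ is differentiable at $t$, the function $b$ is differentiable at $x$, and \eqref{eq:md} holds. There $|\dot\gamma|=1=db(\dot\gamma)$, so $\nabla b=\dot\gamma$. Consequently $|\nabla b|=1$ a.e., and for $\phi\in C_c^\infty(M)$,
\[
\int\la\nabla b,\nabla\phi\ra=\int_{M'}\int_\R\partial_t(\phi\circ\Phi)\,dt\,d\mathfrak m'=0.
\]
So $\Delta b=0$, and the right side of \eqref{eq:boch} vanishes for $u=b$. As $\Ric\ge0$, we get $\Hess b=0$, that is,
\begin{equation}\label{eq:hessb}
\partial_i\partial_jb=\Gamma^k_{ij}\partial_kb\in L^p_\loc.
\end{equation}
The translations preserve $d_g$. By \eqref{eq:md} they preserve $g$ a.e., so Lemma~\ref{lem:iso} applies to them.
\end{proof}

For $p\le n$ the function $b$ need not be $C^1$. Nevertheless, almost all of its level sets $\Sigma_t:=b^{-1}(t)$ are regular.

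\begin{Proposition}\label{prop:level}
Let $p>n-1$, or let $g$ be locally H\"older continuous. Then for a.e.\ $t$ the set $\Sigma_t$ is a $C^1$-hypersurface. It has a continuous nonvanishing conormal $\omega$, which agrees with $db$ at the Lebesgue points of $db$.
\end{Proposition}

\begin{proof}
If $g$ is H\"older continuous, then $b\in C^1$ by Schauder theory, and there is nothing to prove. So let $n-1<p<\infty$. We work in one of countably many relatively compact coordinate balls $U$, and $B_r(x)$ denotes Euclidean balls.

The measure $\nu=b_\#(|\partial^2b|^p\,dx|_U)$ on $\R$ is finite. So for a.e.\ $t$ we have $\nu([t-r,t+r])\le C_tr$ for all $r>0$. Fix such a $t$. Let $x$ range over a compact subset of $\Sigma_t\cap U$, and let $r$ be small. Since $B_r(x)\subset\{|b-t|\le Cr\}$, we have $\int_{B_r(x)}|\partial^2b|^p\,dx\le Cr$. By Poincar\'e's inequality, the mean oscillation of $\partial b$ on $B_r(x)$ is at most $Cr^\beta$, where $\beta=1-(n-1)/p>0$.

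Summing over dyadic radii, the averages of $\partial b$ over $B_r(x)$ converge uniformly to a continuous covector $\omega(x)$, and
\[
r^{-n}\int_{B_r(x)}|\partial b-\omega(x)|\,dy\le Cr^\beta.
\]
As $|\partial b|$ is bounded away from zero, $\omega(x)\neq0$. The functions $z\mapsto(b(x+rz)-t)/r-\omega(x)z$ on the unit ball are uniformly Lipschitz and vanish at $0$, and their gradients tend to $0$ in $L^1$. Hence
\begin{equation}\label{eq:whit}
b(y)-t=\omega(x)(y-x)+o(|y-x|),\qquad\text{uniformly in }x.
\end{equation}

Near a point where, say, $\omega_n\neq0$, the function $b-t$ changes sign on every short segment in the $x^n$-direction. By \eqref{eq:whit} it has only one zero on each such segment. Thus $\Sigma_t$ is locally a graph $x^n=\varphi(x')$. Again by \eqref{eq:whit}, $\varphi$ is differentiable, with continuous derivatives
\begin{equation}\label{eq:graph}
\partial_a\varphi=-\omega_a/\omega_n.\qedhere
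\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}\textup{(c)}]
Each $(\Sigma_t,d_g)$ is isometric to $M'$. By Proposition~\ref{prop:level}, $M'$ is therefore a Lipschitz manifold, and $\Phi$ is a locally bi-Lipschitz map between Lipschitz manifolds. Such maps preserve null sets and $W^{1,p}_\loc$.

Fix Borel representatives of $g$ and $db$. By Fubini's theorem on $M'\times\R$, we can choose $t$ as in Proposition~\ref{prop:level} so that $\Sigma=\Sigma_t$ has two further properties:
\begin{enumerate}
\item The components of $g$ and $db$ restrict to $W^{1,p}_\loc$-functions on $\Sigma$.
\item At a.e.\ point of $\Sigma$, we have $db=\omega$, the expansion \eqref{eq:md} holds, and $g$ obeys its local bounds.
\end{enumerate}
By \eqref{eq:graph}, in every smooth chart in which $\omega_n\ne0$, the hypersurface $\Sigma$ is the graph of a function in $C^1\cap W^{2,p}_\loc$.

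We define a smooth structure as in \cite{Wh}. Choose a smooth vector field $X$ on $M$ with $\omega(X)>0$ along $\Sigma$. In flow box coordinates with $X=\partial_n$, the functions $x'$ restrict to a chart of $\Sigma$. Two such charts are smoothly related, since both parametrize the local orbit space of $X$. Identify $M'$ with $\Sigma$, endowed with this structure. The inclusion $\iota:M'\to M$ is then of class $C^1\cap W^{2,p}_\loc$. So $h:=\iota^*g$ satisfies $h^{\pm1}\in L^\infty_\loc\cap W^{1,p}_\loc$. It is continuous, either because $g$ is or because $p>\dim M'$.

By (ii), $d'(y,y+v)=|v|_{h(y)}+o(|v|)$ for a.e.\ $y\in M'$. Since $\Phi$ preserves distances, comparison with \eqref{eq:md} at its points of differentiability gives $\Phi^*g=h+dt^2$ a.e. Lemma~\ref{lem:iso} shows that $\Phi,\Phi^{-1}\in W^{2,p}_\loc$.

By the definition of the distance, $\Phi$ is also a volume preserving isometry from $(M'\times\R,d_{h+dt^2})$ onto $(M,d_g)$. Hence $d'=d_h$, and $h+dt^2$ satisfies condition (ii) of Theorem~\ref{thm:rcd} with $K=0$. So its Ricci tensor, whose nonzero components are those of $\Ric_h$, is nonnegative.

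Finally let $g\in C^{k,\alpha}_\loc$. Then $b\in C^{k+1,\alpha}_\loc$: this follows from Schauder theory if $k=0$ and $\alpha<1$, and from iterating \eqref{eq:hessb} otherwise. Thus $\iota\in C^{k+1,\alpha}_\loc$ and $h\in C^{k,\alpha}_\loc$. If $k=0$ and $\alpha<1$, then $\Phi^{\pm1}\in C^{1,\alpha}_\loc$ by Taylor's theorem on isometries between $C^{0,\alpha}$-metrics \cite[Thm.~2.1]{Tay}. Otherwise iterate \eqref{eq:chr}.
\end{proof}

\subsection{Sharpness}

\begin{Example}[Codimension two is not removable]
On $\R^2\times T^{n-2}$ consider $g=dr^2+a^2r^2d\vartheta^2+g_{T^{n-2}}$, with $a>1$ and a flat torus factor. This metric is complete, satisfies $g^{\pm1}\in L^\infty$, and is flat outside $S=\{0\}\times T^{n-2}$. Two opposite rays from the vertex form a line. Every isometry preserves $S$, the set of points with non-Euclidean tangent cone. But the translations of a product $M'\times\R$ preserve no nonempty compact set. So $M$ does not split, and both main theorems fail if $\dim S=n-2$.
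\end{Example}

\begin{Example}[The exponent $n-1$]
Let $n\ge4$ and $0<a<1$. On $\R^{n-1}\times\R$ consider $g=dr^2+a^2r^2g_{S^{n-2}}+dt^2$. In Cartesian coordinates $|\partial g|\le C/r$, so $g\in W^{1,p}_\loc$ for all $p<n-1$. Off the axis we have $\Ric\ge0$. Apply Theorem~\ref{thm:rcd} first with $S$ equal to the axis and then with $S=\emptyset$. This shows that $\Ric\ge0$ everywhere. All lines are parallel to the axis, so the factor is a non-Euclidean cone. It is not isometric to a manifold with a continuous metric. Hence (c) fails for $2\le p<n-1$.
\end{Example}

\begin{Example}[Spiralling splitting maps, cf.\ \cite{CH}]
Let $\Psi:\R^n\to\R^n$ rotate $x$ in the $x^1x^2$-plane by the angle $\vartheta(|x|)$. Here $\vartheta$ is smooth on $(0,\infty)$, constant for $r\ge1$, and equal to $\log\log(1/r)$ near $0$. Then $\Psi$ is bi-Lipschitz, and $|\partial^2\Psi|\le C/(r\log(1/r))$ near $0$. Also $r\vartheta'(r)\to0$ as $r\to0$. So $g=\Psi^*g_{\R^n}$ is continuous and of class $W^{1,n}_\loc$. It is isometric to Euclidean space, so (c) applies. For the line $t\mapsto\Psi^{-1}(te_1)$ we have $b=\Psi^1$, which is not differentiable at $0$. Thus $\Phi$ is not a $C^1$-diffeomorphism.
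\end{Example}

\section{Conclusion \& outlook}\label{sec:out}

The splitting theorem, and the equivalence of distributional Ricci bounds with the non-collapsed $\RCD$-condition, hold in the whole Geroch--Traschen class. They also hold across singular sets of Hausdorff codimension greater than two. For $p>n-1$, and for H\"older continuous metrics, the factor is as regular as the metric and the splitting map gains one derivative.

Three questions are not settled here. For $2\le p\le n-1$, we do not know whether the factor always carries a possibly discontinuous $W^{1,p}_\loc$-metric in a smooth atlas. For $n=5$, outside case (c), we have only shown that the factor is a homology manifold. Finally, the proof of Proposition~\ref{prop:lip} needs $q>2$, so it does not cover sets $S$ of dimension exactly $n-2$ with $\Hm^{n-2}(S)=0$.

\end{document}
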